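\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tR}{\widetilde R}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{hypo}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp asymptotics of the sojourn time\\ for perturbed embedded eigenvalues}
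\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asch, Bourget, Cort\'es and Fern\'andez bounded the sojourn time of a perturbed embedded eigenstate from below by the inverse of Lavine's energy width. We prove that, in a fixed energy window around the eigenvalue, this bound is asymptotically an equality. No Golden Rule condition is needed, and a matrix version holds for any multiplicity. The result requires more than $5/4$ commutators with a conjugate operator, and this threshold is sharp. We also find the optimal order of the energy width for each degree of regularity.
\end{abstract}

\section{Introduction}

Let $H$ be a selfadjoint operator in a Hilbert space $\cH$, with resolvent $R(z)$, and let $P$ be an orthogonal projector of finite rank. The sojourn time of $P$ at energies in a Borel set $J$ is
\[
\cT_J(H,P):=\int_{-\infty}^\infty\big\|P\chi(H\in J)e^{-iHt}P\big\|_{HS}^2\,dt .
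\]
We drop $J$ if $J=\bR$, and write $\psi$ for $P=|\psi\rangle\langle\psi|$. By Plancherel's theorem $\cT_J=2\pi\int_J\|\varrho\|_{HS}^2$ if the measure $P\chi(H\in\cdot)P$ has a density $\varrho$ on $J$, and $\cT_J=\infty$ otherwise. Hence $\cT=\cT_J+\cT_{\bR\setminus J}\ge\cT_J$. For a normalized $\psi\in D(H)$, Lavine's inequality (\cite{lav}, \cite[Theorem 2.5]{abcf}), optimized over the energy $\lambda$, reads
\begin{equation}\label{lavine}
\cT(H,\psi)\ge\frac1{\Delta E},\qquad
\Delta E:=\inf\big\{\eta>0:\ 2\eta\im\langle\psi,R(\lambda+i\eta)\psi\rangle\ge1\text{ for some }\lambda\in\bR\big\}.
\end{equation}
We ask when (\ref{lavine}) is sharp, and how large $\Delta E$ can be, for
\[
H=H_0+\kappa V_\kappa,\qquad \kappa\searrow0 ,
\]
where $P$ is the eigenprojector of $H_0$ for an eigenvalue $E_0$ embedded in the continuum.

Regularity is measured with respect to a selfadjoint operator $A$. Put $\cW_sX=e^{isA}Xe^{-isA}$. For $0<\nu<4$, the H\"older--Zygmund class $\cC^\nu$ consists of the bounded operators $X$ with $\|(\cW_s-1)^4X\|\le C|s|^\nu$. One may think of $\nu$ as the number of bounded commutators of $X$ with $A$. For $1<\nu\le3$ let $\nu'=\min(\nu,2)$.

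\begin{hypo}[${\bf A}_\nu$] $H_0$ is selfadjoint, $V_\kappa$ is symmetric on $D(H_0)$, and:
\begin{enumerate}
\item $Q:=(H_0-i)^{-1}\in\cC^\nu$;
\item there are a bounded open interval $I\ni E_0$, a number $c>0$ and a compact operator $K_0$ with $\chi(H_0\in I)\,i[H_0,A]\,\chi(H_0\in I)\ge c\,\chi(H_0\in I)+K_0$;
\item $V_\kappa Q$ is bounded in $\cC^{\nu'}$, uniformly for small $\kappa\ge0$.
\end{enumerate}
\end{hypo}

By the virial theorem $\cP:=\Ran P$ has finite dimension. An operator $\Lambda$ on $\cP$ is called dissipative if $\im\Lambda\le0$.

\begin{theorem}\label{thm:main}
Assume $({\bf A}_\nu)$. There are dissipative operators $\Lambda_\kappa$ on $\cP$ and an open interval $J\ni E_0$ such that the following holds as $\kappa\searrow0$.
\begin{enumerate}
\item $\sup_{t\ge0}\|Pe^{-iHt}P-e^{-i\Lambda_\kappa t}\|\to0$.
\item If $\nu>5/4$ then
\[
\cT_J(H,P)=(1+o(1))\;2\int_0^\infty\|e^{-i\Lambda_\kappa t}\|_{HS}^2\,dt ,
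\]
and one side is infinite only if the other is.
\item If $E_0$ is simple, with eigenstate $\psi$, one can take $\Lambda_\kappa=\lambda_\kappa-i\Delta E$ with $\lambda_\kappa$ real. Thus for $\nu>5/4$
\[
\cT(H,\psi)\ \ge\ \cT_J(H,\psi)=\frac{1+o(1)}{\Delta E}.
\]
\end{enumerate}
For each $\nu\in(1,5/4]$ there is a system satisfying $({\bf A}_\nu)$ in which, for every such $J$ and all small $\kappa>0$, one has $\Delta E>0$ and $\cT_J(H,\psi)=\infty$.
\end{theorem}

The window $J$ cannot be omitted. If $H_0$ has a simple isolated eigenvalue with eigenvector $\psi_1$, and $V_\kappa=V$ with $\langle\psi_1,V\psi\rangle\ne0$, then $\psi$ overlaps a bound state of $H$ and $\cT(H,\psi)=\infty$.

To state the bounds on $\Delta E$, let $P^\perp=1-P$, $H^\perp=P^\perp HP^\perp$ and
\[
F(\kappa,z):=PV_\kappa P^\perp(H^\perp-z)^{-1}P^\perp V_\kappa P .
\]
Let $\Pi_0=\chi(|A|\le1)$, $\Pi_k=\chi(2^{k-1}<|A|\le2^k)$ and $\|u\|_\cB=\sum_k2^{k/2}\|\Pi_ku\|$. Denote by $d(\kappa)$ the norm of $V_\kappa-V_0$ as a map from $\cP$ to $\cB$. Finally set
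\[
\omega_\nu(\kappa):=\begin{cases}\kappa^{\nu-1/2}|\log\kappa|&\text{if }\nu\in\{3/2,\,5/2\},\\ \kappa^{\min(\nu-1/2,\,2)}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:width}
Assume $({\bf A}_\nu)$ and let $E_0$ be simple.
\begin{enumerate}
\item If $\nu\le3/2$ then $\Delta E\le C\omega_\nu(\kappa)^2$.
\item If $\nu>3/2$ then $\Gamma:=\im\langle\psi,F(0,E_0+i0)\psi\rangle$ exists. If $\Gamma=0$ then $\Delta E\le C(\omega_\nu(\kappa)+\kappa d(\kappa))^2$.
\item If $3/2<\nu<5/2$ then $\Delta E=\kappa^2\Gamma+O(\kappa^{\nu+1/2}+\kappa^2d(\kappa))$.
\end{enumerate}
The order $\omega_\nu^2$ is optimal. For each $\nu$ there is a system satisfying $({\bf A}_\nu)$, with $V_\kappa=V_0$ and with $\Gamma=0$ if $\nu>3/2$, in which $\Delta E$ and $1/\cT(H,\psi)$ are both comparable to $\omega_\nu(\kappa)^2$.
\end{theorem}

Hypothesis $({\bf A})$ of \cite{abcf} asks for the Mourre estimate, invariance of $D(H_0)$ under $e^{isA}$, three $H_0$-bounded commutators of $H_0$, two of $V_\kappa$ uniformly in $\kappa$, and norm differentiability of $\kappa\mapsto V_\kappa Q$. It implies $({\bf A}_3)$. Under $({\bf A})$, Theorem 1.1 of \cite{abcf} gives $\cT\ge1/(\kappa^2\Gamma+o(\kappa^2))$, and its proof gives the error $O(\kappa^{7/3})$. With the same assumptions we obtain:

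\begin{coro}\label{coro}
Assume $({\bf A})$ and let $E_0$ be simple. Then
\[
\cT_J(H,\psi)=\frac{1+o(1)}{\Delta E},\qquad\Delta E=\kappa^2\Gamma+O(\kappa^{11/4}).
\]
If $\Gamma=0$ then $\cT(H,\psi)\ge c\kappa^{-7/2}$, and $\cT(H,\psi)\ge c\kappa^{-4}$ if moreover $V_\kappa=V_0$. Neither $7/2$ nor $4$ can be replaced by a larger exponent.
\end{coro}

We add some remarks on earlier work. Exponential decay laws were derived from dilation analyticity by Hunziker \cite{hu}, and from limiting absorption by Orth \cite{orth}. Merkli and Sigal \cite{ms} and Costin and Soffer \cite{cs} assume a Golden Rule condition; the former treat degenerate eigenvalues and the latter need only H\"older regularity of the resolvent. For a simple eigenvalue with $\Gamma>0$, the decay law of Cattaneo, Graf and Hunziker \cite{cgh} yields the asymptotics of the sojourn time of an energy localized state when six commutators exist. Rank one perturbations are studied in \cite{bcrf}. For a smooth Friedrichs model, Bansal, Maharana, Sahu and Sinha \cite{bmss} prove a Lorentzian limit for the spectral density, also when $\Gamma=0$, and deduce a lower bound on the sojourn time.

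The closest results without a Golden Rule condition are those of Jensen and Nenciu \cite{jn} and of Cornean, Jensen and Nenciu \cite{cjn}. For a simple eigenvalue they prove an exponential law with a uniform error $O(\kappa^2)$, provided the weighted reduced resolvent has a Dini continuous derivative. For $\Gamma=0$, a decay rate $O(\kappa^4)$ is obtained in \cite{cjn} when the generalized eigenfunctions have a H\"older continuous second derivative in the energy. An error which is uniformly small in time does not bound the sojourn time from above.

Under $({\bf A}_\nu)$ the function $F$ may be unbounded near $E_0$, as it is in Section \ref{sec:opt} for $\nu\le3/2$, and the multiplicity is arbitrary. In exchange, our errors in Theorem \ref{thm:main} are only $o(1)$, and in the degenerate case $\Lambda_\kappa$ is found by a compactness argument. It is explicit when the Golden Rule matrix is positive definite, see Proposition \ref{prop:fgr}.

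Section \ref{sec:res} contains the resolvent estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:width} and Corollary \ref{coro} in Section \ref{sec:width}. All optimality statements are proved in Section \ref{sec:opt}. Section \ref{sec:per} records a consequence for time periodic systems.

\section{Commutators and resolvent estimates}\label{sec:res}

Estimates of the type proved in this section are known for a fixed operator satisfying a strict Mourre estimate, see \cite{abg,bgs}. We need uniform and somewhat finer versions, which we derive by the energy method of \cite{gj,ge}. Throughout, $\kappa$ is small and $\theta\in(1,\nu')$ is fixed. Constants do not depend on $\kappa$, on $z$, or on the scale $L\ge1$.

Let $\chi_L=\chi(|A|\le L)$, and write $f_L=f(A/L)$ for a smooth function $f$. Fix an even $\zeta\in C_c^\infty([-2,2])$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. We use the norms
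\[
\|u\|_\sigma=\sup_k2^{\sigma k}\|\Pi_ku\|,\qquad\|u\|_{\cB_1}=\sum_k2^k\|\Pi_ku\|,\qquad\|u\|_{(L)}=\sup_{M\ge L}M^{-1/2}\|\chi_Mu\| .
\]
The first defines a space $\cH_\sigma$ of formal sums $\sum\Pi_ku$. One has $\cH_{-1/2}=\cB^*$, and $\|\cdot\|_{(1)}$ is an equivalent norm on this space.

We recall some properties of $\cC^\nu$ from \cite[Chapters 5, 6]{abg}. It is a Banach $*$-algebra, decreases with $\nu$, and contains every operator with $n\ge\nu$ bounded commutators. For $X\in\cC^\theta$ the map $s\mapsto\cW_sX$ has a norm derivative which is H\"older continuous of order $\theta-1$. If the resolvent of a selfadjoint operator lies in $\cC^\nu$, so does every smooth function of its Cayley transform $U$, with uniform bounds. Indeed, Leibniz's rule gives $\|U^n\|_{\cC^\nu}\le C(1+|n|)^4$, and one sums the Fourier series. Finally, for Borel sets $Z_1,Z_2$ at distance $\rho\ge1$,
\begin{equation}\label{off}
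\|\chi(A\in Z_1)X\chi(A\in Z_2)\|\le C\rho^{-\nu}\|X\|_{\cC^\nu}.
\end{equation}
To see this, take a Schwartz function $\varphi$ of integral $1$ whose Fourier transform is supported in $(-1,1)$. Replacing $X$ by $\int\varphi(s)(1-\cW_{s/\rho})^4X\,ds$ leaves the left side unchanged, and this operator has norm $O(\rho^{-\nu})$.

In particular $\|\Pi_kX\Pi_l\|\le C2^{-\nu\max(k,l)}$ for $|k-l|\ge2$. Summing over blocks shows that for $\nu>1$ every $X\in\cC^\nu$ is bounded on $\cB$, on $\cB_1$, and on $\cH_\sigma$ for $-1/2\le\sigma\le\nu$.

\begin{lemma}\label{lem:comm}
Let $X\in\cC^\nu$ with $\nu\ge\theta$, and let $f$ be real and smooth with $f'$ supported in $[-2,2]$.
\begin{enumerate}
\item $\|[X,f_L]\|\le C/L$ and $\|[X,f_L]u\|\le CL^{-1/2}\|u\|_{(L)}$.
\item If $X=X^*$ and $f'=g^2$ with $g$ real and smooth, then $\mathcal E:=i[X,f_L]-L^{-1}g_L\,i[X,A]\,g_L$ satisfies $|\langle u,\mathcal Eu\rangle|\le CL^{1-\theta}\|u\|_{(L)}^2$.
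\item If $1/2<\sigma\le\nu$ then $\|\Pi_k[X,\zeta_L]u\|\le C\max(L,2^k)^{-\sigma}\|u\|_{\sigma-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f'(x)=\int\varphi(s)e^{isx}ds$. Then
\[
[X,f_L]=\int\frac{\varphi(s)}{is}(X-\cW_{s/L}X)e^{isA/L}ds=L^{-1}[X,A]f'(A/L)+O(L^{-\theta}).
\]
Similarly $[[X,A],g_L]=O(L^{1-\theta})$. Hence $\|[X,f_L]\|\le C/L$ and $\|\mathcal E\|\le CL^{-\theta}$.

If $f=c_\pm$ near $\pm\infty$ and $M\ge4L$, then $[X,f_L]\chi(\pm A>M)=(c_\pm-f_L)X\chi(\pm A>M)$, which is $O(M^{-\theta})$ by (\ref{off}). Put $u_0=\chi_{4L}u$ and $u_l=\chi(2^{l+1}L<|A|\le2^{l+2}L)u$ for $l\ge1$, so that $\|u_l\|\le C(2^lL)^{1/2}\|u\|_{(L)}$. We get
\[
\|[X,f_L]u_l\|\le C(2^lL)^{-\theta}\|u_l\|\quad(l\ge1),\qquad
|\langle u_k,\mathcal Eu_l\rangle|\le C(2^{\max(k,l)}L)^{-\theta}\|u_k\|\|u_l\| .
\]
Since $\theta>1$, summation gives 1 and 2.

For 3 let $\|u\|_{\sigma-1}=1$. Summing blocks gives $\|\chi_{2L}u\|\le CL^{\nu-\sigma}$. If $2^k\ge8L$ then $\Pi_k[X,\zeta_L]u=\Pi_kX\zeta_Lu$, of norm at most $C2^{-\nu k}L^{\nu-\sigma}\le C2^{-\sigma k}$. Otherwise split $u=v+v'$ with $v=\chi_{L/2}u$. Then $[X,\zeta_L]v=(1-\zeta_L)Xv=O(L^{-\sigma})$, and 1 applies to $v'$ with $\|v'\|_{(L)}\le CL^{1/2-\sigma}$.
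\end{proof}

Next we remove the eigenvalue. In \cite{ahs} this is done by adding $P$ to the Hamiltonian. Since $P$ may be too rough, we add a smooth substitute. Choose $L_1$ so that $P\chi_{L_1}P$ is invertible on $\cP$, and put
\[
\Phi:=\chi_{L_1}P(P\chi_{L_1}P)^{-1}:\cP\to\cH,\qquad\tH:=H+\Phi\Phi^*,\qquad\tR(z):=(\tH-z)^{-1}.
\]
An index $0$ refers to $\kappa=0$. For $a\in\cP$ we have $P\Phi a=\Phi^*a=a$ and $(\tH_0-E_0)a=\Phi a$. The number $E_0$ is not an eigenvalue of $\tH_0$: applying $P$ to $(\tH_0-E_0)u=0$ gives $\Phi^*u=0$, hence $u\in\cP$ and $u=\Phi^*u=0$.

The resolvents $\tQ=\tR(i)$ are given by
\[
\tQ_0=Q-Q\Phi(1+\Phi^*Q\Phi)^{-1}\Phi^*Q,\qquad\tQ=\tQ_0(1+\kappa V_\kappa\tQ_0)^{-1}.
\]
Therefore $\tQ_0\in\cC^\nu$ and $\|\tQ-\tQ_0\|_{\cC^{\nu'}}\le C\kappa$. Put $\nu_0=\nu$ and $\nu_\kappa=\nu'$ for $\kappa>0$.

The operator $[\Phi\Phi^*,A]$ has finite rank, and $h(\tH_0)-h(H_0):\cH\to D(H_0)$ is compact for $h\in C_c^\infty$. So $\tH_0$ satisfies a Mourre estimate near $E_0$. As $E_0$ is not an eigenvalue, the compact term can be dropped on a small interval $I_0\ni E_0$.

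Choose $0<\delta_0\le1/2$ and real $h,h_1\in C_c^\infty(I_0)$, with values in $[0,1]$, such that $h(x)=1$ for $|x-E_0|\le2\delta_0$ and $h_1h=h$. Choose a real $h_2\in C_c^\infty$ with $h_2(x)=x$ near $\overline{I_0}$. Put $S=h_2(\tH)$ and $T=1-h_1(\tH)$, which are bounded in $\cC^{\nu_\kappa}$. Then
\[
i[S,A]\ge c-CT^2\qquad\text{with }c>0 .
\]
For $\kappa=0$ this follows from the strict Mourre estimate by inserting $1=h_1(\tH_0)+T$ on both sides of $i[S,A]$. It persists for small $\kappa$, because $S$ and $T$ converge in norm and are bounded in $\cC^\theta$, so that $[S,A]$ converges in norm.

Since $\langle u,i[S,f_L]u\rangle=2\im\langle f_Lu,Su\rangle$, Lemma \ref{lem:comm} now gives, for $f'=g^2$ and every $u\in\cH$,
\begin{equation}\label{flux}
cL^{-1}\|g_Lu\|^2\le2\im\langle f_Lu,Su\rangle+CL^{-1}\|g_LTu\|^2+CL^{1-\theta}\|u\|_{(L)}^2 .
\end{equation}

\begin{propo}\label{prop:res}
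Let $|z-E_0|\le\delta_0$, $\eta=\im z\ge0$, $u\in D(H)$ and $r=(\tH-z)u$. Then
\begin{align}
\|u\|_{-1/2}+\sqrt\eta\,\|u\|&\le C\|r\|_\cB,\label{ra}\\
\|\chi_Lu\|^2&\le C\big(\|r\|_{\cB_1}^2+L\eta\|u\|^2\big),\label{rb}\\
\eta\|\chi(A<-L)u\|^2&\le CL^{-\theta}\big(\|u\|^2+\|r\|_\theta^2\big).\label{rc}
\end{align}
If $0<|\tau|\le1/2$ and $1/2<\sigma\le\nu_\kappa+\min(\tau,0)$, then
\begin{equation}\label{rd}
\|\chi(A\le0)u\|_{\sigma-1}\le C\big(\|r\|_\sigma+\|u\|_\tau\big).
\end{equation}
For $\im z\le0$ the same holds with $\eta=|\im z|$ and with $-A$ in place of $A$.
\end{propo}

\begin{proof}
The last sentence follows by changing the signs of $\tH$, $A$ and $z$. The vector $(1-h(\tH))u$ is the image of $r$ under $(1-h(\tH))(\tH-z)^{-1}$, which is bounded in $\cC^{\nu_\kappa}$. It therefore obeys all four bounds. Replacing $u,r$ by $h(\tH)u,h(\tH)r$, we may assume $Su=zu+r$ and $Tu=0$.

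Take first $g=\zeta$ and $f$ odd. Take the supremum of (\ref{flux}) over all scales $M\ge L$. For $L\ge L_0$, with $L_0$ large, the last term is absorbed and
\[
\|u\|_{(L)}^2\le C\eta\|u\|^2+C\sup_{M\ge L}|\langle f_Mu,r\rangle| .
\]
With $L=L_0$ and $\eta\|u\|^2=-\im\langle u,r\rangle$ this gives (\ref{ra}). Moreover $|f(x/M)|\le C\min(1,|x|/L)$ and $\|\Pi_ku\|\le\max(L,2^k)^{1/2}\|u\|_{(L)}$. Hence $|\langle f_Mu,r\rangle|\le CL^{-1/2}\|u\|_{(L)}\|r\|_{\cB_1}$. This gives (\ref{rb}) for $L\ge L_0$, and so for all $L$.

Now let $g=1$ on $[-1,-1/2]$, with support in $[-2,-1/4]$, and let $f=0$ on $[-1/4,\infty)$. Then $f\le0$, and $f\le-1/2$ on $(-\infty,-1]$. From (\ref{flux}) and $\|u\|_{(L)}^2\le\|u\|^2/L$ we get
\[
\eta\|\chi(A<-L)u\|^2\le C\|u\|\,\|\chi(A\le-L/4)r\|+CL^{-\theta}\|u\|^2,
\]
which implies (\ref{rc}).

For (\ref{rd}) keep $f,g$ and let $L\ge8$. Put
\[
N=\|r\|_\sigma+\|u\|_\tau,\qquad m(L)=\sup_{M\ge L}M^{-1}\|g_Mu\|^2,\qquad u_-=\chi(A<-L/8)u,\qquad u_+=u-u_- .
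\]
A dyadic covering shows $\|u_-\|_{(L)}^2\le2m(L/8)$. If $x\le-L/4$ and $x'\ge-L/8$ then $x'-x\ge\frac12\max(|x|,|x'|)$. So (\ref{off}) gives, for $X=S$ and $X=T$,
\[
\|\Pi_k\chi(A\le-L/4)Xu_+\|\le C\sum_l2^{-\nu_\kappa\max(k,l)}\|\Pi_lu\|\le CN2^{-\sigma k}.
\]
Apply (\ref{flux}) to $u_-$. We have $Su_-=zu+r-Su_+$ and $Tu_-=-Tu_+$, and the term $2\eta\langle u,f_Lu\rangle$ is not positive. It follows that
\[
m(L)\le CNL^{1/2-\sigma}m(L/8)^{1/2}+CN^2L^{-1-2\sigma}+CL^{1-\theta}m(L/8).
\]
For large $L$ this yields $m(L)\le8^{-2\sigma}m(L/8)+CN^2L^{1-2\sigma}$. Since $m(1)\le CN^2$, iteration gives $m(L)\le CN^2L^{1-2\sigma}$ for all $L$. This is (\ref{rd}).
\end{proof}

By (\ref{ra}), $\tH$ has no eigenvalue $E$ with $|E-E_0|\le\delta_0$. Hence $\eta\tR(E\pm i\eta)\to0$ strongly as $\eta\searrow0$. In particular
\begin{equation}\label{RPhi}
\tR_0(E_0\pm i\eta)\Phi a\to a\qquad(a\in\cP).
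\end{equation}
Apply both versions of (\ref{rd}) to $(\tH_0-E_0)a=\Phi a$, first with a small $\tau<0$ and then with a small $\tau>0$. The result is
\begin{equation}\label{eigreg}
\cP\subset\cH_{\nu-1}.
\end{equation}
This is a fractional version of the regularity theorem of M\o ller and Westrich \cite{mw}.

We shall truncate vectors as follows. Let $p\in\cH_{\sigma-1}$ with $1/2<\sigma\le\nu$, and put $v=Qp$ and $w=p-(E_0-i)v$; formally $w=(H_0-E_0)v$. Then $v^L:=Q\zeta_Lp\in D(H_0)$ satisfies
\[
(H_0-E_0)v^L=\zeta_Lw-(E_0-i)[Q,\zeta_L]p .
\]
Lemma \ref{lem:comm} gives
\begin{equation}\label{trunc}
\big\|\Pi_k\big((H_0-E_0)v^L-\zeta_Lw\big)\big\|\le C\max(L,2^k)^{-\sigma}\|p\|_{\sigma-1}.
\end{equation}
For $a\in\cP$ we define $a^L$ in this way, with $p=(E_0-i)a$, $w=0$ and $\sigma=\nu$. Then $\|a^L-a\|\le CL^{1-\nu}\|a\|$.

\section{Exponential decay and asymptotics of the sojourn time}\label{sec:main}

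For $\im z>0$ define the following operators on $\cP$:
\[
G(z)=\Phi^*\tR(z)\Phi,\qquad Y(z)=\im G(z)>0,\qquad K(z)=(1-G(z))^{-1}.
\]
They satisfy
\begin{equation}\label{krein}
R=\tR+\tR\Phi K\Phi^*\tR,\qquad\Phi^*R\Phi=K-1,\qquad\im K=K^*YK=KYK^* .
\end{equation}
Let $\cD_\delta=\{z:|z-E_0|\le\delta,\ \im z>0\}$. The key fact is that $K$ almost satisfies the resolvent identity, uniformly up to the real axis and however small $Y$ may be.

\begin{lemma}\label{lem:key}
There is $\alpha>0$ such that for small $\delta$, for $\kappa\le\delta$ and $z,z'\in\cD_\delta$,
\[
\|K(z)-K(z')-(z-z')K(z)K(z')\|\le C\delta^\alpha\prod_{w=z,z'}\big(|z-z'|\,\|K(w)\|^2+\|K(w)\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We first estimate the derivative $G'$ at a point $E+i\eta\in\cD_{3\delta}$. For $a\in\cP$ put
\[
u_a^\pm=\tR(E\pm i\eta)\Phi a,\qquad N_a=\|u_a^\pm\|=\eta^{-1/2}\|Y^{1/2}a\| .
\]
Note that $N_a\ge c\|\tQ\Phi a\|\ge c'\|a\|$. With $M=1/\delta$,
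\[
(\tH-E\mp i\eta)(u_a^\pm-a^M)=\Phi\Phi^*(a-a^M)-(H_0-E_0)a^M-(\kappa V_\kappa+E_0-E\mp i\eta)a^M .
\]
By (\ref{eigreg}) and (\ref{trunc}), the $\cB_1$ norm of the right side is at most
\[
C(M^{1-\theta}+\delta M^{2-\theta})\|a\|\le C\delta^{\theta-1}\|a\| .
\]
Choose $L=\eta^{-\beta}$ with $1/\theta<\beta<1$, and let $\alpha=\min\{\frac{1-\beta}2,\frac{\beta\theta-1}2,\beta(\theta-1)\}$. Apply (\ref{rb}) to $u_a^\pm-a^M$ and (\ref{rc}) to $u_a^\pm$. Together with $\|(1-\chi_L)a\|\le CL^{1-\theta}\|a\|$ this gives
\[
\|\chi_Lu_a^\pm-a\|\le C\delta^\alpha\|a\|+C\eta^\alpha N_a,\qquad\|\chi(\pm A<-L)u_a^\pm\|\le C\eta^\alpha N_a .
\]
Now split $\langle a,G'b\rangle=\langle u_a^-,u_b^+\rangle$ according to $|A|\le L$, $A<-L$ and $A>L$. In each of the last two regions one factor is small. Hence
\begin{equation}\label{Gprime}
|\langle a,(G'-1)b\rangle|\le C\delta^\alpha\|a\|\|b\|+C\eta^{\alpha-1}\|Y^{1/2}a\|\|Y^{1/2}b\| .
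\end{equation}

Let $\rho=|z-z'|>0$ and $W=\rho+Y(z')$. Consider the polygonal path through $z'$, $z'+i\rho$, $z+i\rho$, $z$. It has length $3\rho$, and $\int(\im w)^{\alpha-1}|dw|\le C\rho^\alpha$ along it. Let $m$ be the maximum over the path of
\[
\big\|W^{-1/2}\big(G(w)-G(z')-(w-z')\big)W^{-1/2}\big\| .
\]
Then $Y(w)\le(2+m)W$ on the path, and integration of (\ref{Gprime}) gives $m\le C\delta^\alpha+C\rho^\alpha(2+m)$. So $m\le C\delta^\alpha\le1$ for small $\delta$, and $Y(z)\le3W$. Exchanging $z$ and $z'$ we also get $W\le4(\rho+Y(z))$.

Since $K(z)-K(z')=K(z)(G(z)-G(z'))K(z')$, the norm in the lemma is at most $m\|K(z)W^{1/2}\|\,\|W^{1/2}K(z')\|$. The last identity in (\ref{krein}) completes the proof.
\end{proof}

Let $\mu_\kappa(X)=P\chi(H\in X)P$. For a dissipative operator $\Lambda$ on a subspace of $\cP$, let $\ell_\Lambda$ be the positive matrix measure with
\[
\int\frac{d\ell_\Lambda(E)}{E-z}=(\Lambda-z)^{-1}\qquad(\im z>0),
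\]
extended by zero on the orthogonal complement. Its total mass is the projector on that subspace, and its Fourier transform is $e^{-i\Lambda t}$ for $t\ge0$. The eigenspaces of the real eigenvalues reduce $\Lambda$, and their projectors are the atoms of $\ell_\Lambda$. The rest of $\ell_\Lambda$ has the density $\varrho_\Lambda(E)=\pi^{-1}\im(\Lambda-E)^{-1}$.

A \emph{frame} consists of sequences $\kappa_n\to0$, $\lambda_n\to E_0$ and $0<\eta_n\to0$. To rescale a measure $m$ in the frame is to replace it by $X\mapsto m(\lambda_n+\eta_nX)$. If the rescaled measures $\mu_{\kappa_n}$ converge vaguely, we call the limit the \emph{profile} of the frame. Every frame has a profile along a subsequence.

\begin{lemma}\label{lem:profile}
Every profile is of the form $\ell_\Lambda$, with $\Lambda$ dissipative on the range of an orthogonal projector $\Theta\le P$. Moreover:
\begin{enumerate}
\item $\eta_nK(\lambda_n+\eta_n\xi)\to(\Lambda-\xi)^{-1}\Theta$, uniformly on bounded subsets of $\{\im\xi>0\}$ at positive distance from $\sigma(\Lambda)$;
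\item the rescaled measures converge in total variation on compact subsets of $\bR\setminus\sigma(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi\in C_c(\bR)$ we have $\varphi(H)\to\varphi(H_0)$ in norm, and $\Ran(\Phi-P)\perp\cP$. Shrinking $\varphi$ to $E_0$ shows that $\chi(|H-\lambda_n|\le C\eta_n)(\Phi-P)\to0$ for every $C$. So, after rescaling, $\mu_{\kappa_n}$ and $\Phi^*\chi(H\in\cdot)\Phi$ differ by $o(1)$ in total variation on bounded sets. By (\ref{krein}), $M_n(\xi):=\eta_nK(\lambda_n+\eta_n\xi)$ converges for $\im\xi>0$ to the Borel transform $M(\xi)$ of the profile.

Lemma \ref{lem:key} gives, uniformly for bounded $\xi,\xi'$ in the upper half plane,
\begin{equation}\label{pseudo}
\|M_n(\xi)-M_n(\xi')-(\xi-\xi')M_n(\xi)M_n(\xi')\|\le o(1)\,(1+\|M_n(\xi)\|)(1+\|M_n(\xi')\|).
\end{equation}
Hence $M$ satisfies the resolvent identity, and its values commute. Let $\Theta=\lim_{y\to\infty}(-iy)M(iy)\ge0$ be the total mass of the profile. Taking $\xi'=iy$ with $y\to\infty$ gives $M(\xi)=M(\xi)\Theta$, and then $\Theta=\Theta^2$. On $\Ran\Theta$ the operator $M(iy)$ is invertible for large $y$. The resolvent identity then shows that $M(\xi)=(\Lambda-\xi)^{-1}\Theta$ for a fixed $\Lambda$, which is dissipative because $\im M\ge0$.

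Take $\xi'=i$ in (\ref{pseudo}). It reads
\[
M_n(\xi)\big(1-(\xi-i)M(i)\big)=M(i)+o(1)(1+\|M_n(\xi)\|).
\]
On the sets in 1 the operator $1-(\xi-i)M(i)$ has a uniformly bounded inverse, so 1 follows. Stieltjes inversion gives 2.
\end{proof}

A degenerate eigenvalue may split into resonances of very different widths. We find them one scale at a time, by magnifying the atoms of profiles.

\begin{propo}\label{prop:tv}
There are dissipative operators $\Lambda_\kappa$ on $\cP$ such that
\begin{equation}\label{tv}
\mu_\kappa-\ell_{\Lambda_\kappa}\to0\quad\text{in total variation as }\kappa\searrow0 .
\end{equation}
\end{propo}

\begin{proof}
It suffices to construct such operators along a subsequence of any given $\kappa_n\to0$; one then lets $\Lambda_\kappa$ almost minimize the distance. We pass to subsequences freely, write $\mu_n=\mu_{\kappa_n}$, and prove the following by induction on $k$.

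\emph{Claim.} Suppose the profile of a frame has an atom $\Theta_0$ of rank $k$ at $\xi_0$. Then there are dissipative operators $\Lambda_n$ on $\Ran\Theta_0$ such that $\ell_{\Lambda_n}(X)\le\mu_n(X)+o(1)$ uniformly over Borel sets $X$, and such that the rescaled $\ell_{\Lambda_n}$ converge weakly to $\Theta_0\delta_{\xi_0}$.

Choose $c>0$ such that the trace of the profile on $[\xi_0-c,\xi_0+c]$ is less than $k+1/4$. Among the closed subintervals of $\lambda_n+\eta_n[\xi_0-c,\xi_0+c]$, points included, on which $\tr\mu_n$ has mass at least $k-1/4$, choose a shortest one, $[\lambda_n'-\eta_n',\lambda_n'+\eta_n']$. After rescaling, every neighborhood of $\xi_0$ has trace at least $k-o(1)$. Hence $\eta_n'=o(\eta_n)$ and $(\lambda_n'-\lambda_n)/\eta_n\to\xi_0$.

Suppose $\eta_n'=0$ for all $n$. Take $\eta_n''=o(\eta_n)$ so small that the profile of the frame $(\kappa_n,\lambda_n',\eta_n'')$ is $\Theta\delta_0$ with $\Theta=\lim\mu_n(\{\lambda_n'\})$. By Lemma \ref{lem:profile}, $\Theta$ is a projector. It satisfies $\Theta\le\Theta_0$ and $\tr\Theta\ge k-1/4$, so $\Theta=\Theta_0$. The claim holds with $\Lambda_n=\lambda_n'$.

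Suppose $\eta_n'>0$ for all $n$, and let $\ell_\Lambda$ be the profile of the frame $(\kappa_n,\lambda_n',\eta_n')$. For the same reason its total mass is $\Theta_0$. It is not a single atom, since otherwise an interval of half the minimal length would eventually have trace at least $k-1/4$. Thus
\[
\Lambda=\Lambda^c\oplus\bigoplus_j\xi_j\Theta_j ,
\]
where $\Lambda^c$ has no real eigenvalue and each $\Theta_j$ has rank less than $k$. There are no $\Theta_j$ if $k=1$. The induction hypothesis gives operators $\Lambda_n^j$ on $\Ran\Theta_j$. Put
\[
\Lambda_n=(\lambda_n'+\eta_n'\Lambda^c)\oplus\bigoplus_j\Lambda_n^j .
\]
Given $\epsilon>0$, choose a compact set $U_0\subset\bR\setminus\sigma(\Lambda)$ carrying $\ell_{\Lambda^c}$ up to $\epsilon$, and neighborhoods $U_j$ of the $\xi_j$, all pairwise disjoint. In the new frame $\mu_n\to\ell_{\Lambda^c}$ in total variation on $U_0$. Also $\ell_{\Lambda_n^j}$ is carried by $U_j$ and dominated by $\mu_n$, both up to $o(1)$. Adding these bounds gives $\ell_{\Lambda_n}(X)\le\mu_n(X)+\epsilon+o(1)$. The measures $\ell_{\Lambda_n}$ are tight in the new frame, so they concentrate at $\xi_0$ in the old one. This proves the claim.

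Since $\|(H-E_0)P\|\le C\kappa$, the frame $(\kappa_n,E_0,\sqrt{\kappa_n})$ has the profile $P\delta_0$. Apply the claim to this atom. The measures $\ell_{\Lambda_n}$ and $\mu_n$ then have the same total mass, so the one-sided bound for $X$ and for its complement gives (\ref{tv}).
\end{proof}

Fix any family $\Lambda_\kappa$ satisfying (\ref{tv}), and define $\gamma=\gamma_\kappa\ge0$ by
\[
1/\gamma:=\sup_{\im z>0}\|(\Lambda_\kappa-z)^{-1}\| .
\]
If $\gamma>0$ then $\|\varrho_{\Lambda_\kappa}\|\le1/(\pi\gamma)$. Since $\mu_\kappa$ concentrates at $E_0$, it follows that $\gamma\to0$.

\begin{lemma}\label{lem:dens}
There is $\delta_1>0$ such that $\gamma\|K(z)\|\le C$ for $\kappa\le\delta_1$ and $z\in\cD_{\delta_1}$. If moreover $\gamma>0$ and $w=\chi_Lw$, then
\[
\im\langle w,R(z)w\rangle\le C(L+1/\gamma)\|w\|^2 .
\]
\end{lemma}

\begin{proof}
If the first bound fails, there are $\kappa_n\to0$ and $z_n\to E_0$ with $\eta_n:=1/\|K(z_n)\|=o(\gamma_{\kappa_n})$. From $\|K(z)\|\le1+C/\im z$ we get $\im z_n\le C\eta_n$. By (\ref{tv}) and the bound on $\varrho_{\Lambda_\kappa}$, the frame $(\kappa_n,\re z_n,\eta_n)$ has profile zero. Lemma \ref{lem:profile} gives $\eta_nK(z_n)\to0$, a contradiction.

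Let $\eta=\im z$ and $b=\Phi^*\tR(z)w$. By (\ref{krein}) and (\ref{ra}),
\[
\sqrt\eta\,\|R(z)w\|\le C\sqrt L\,\|w\|+\|Y^{1/2}Kb\| .
\]
Estimate (\ref{rb}), applied to $\tR(\bar z)\Phi a$, gives $|\langle a,b\rangle|\le C(\|a\|+\sqrt L\,\|Y^{1/2}a\|)\|w\|$. Take $a=K^*Y^{1/2}e$ with $\|e\|=1$. Then $\|a\|^2\le\|K\|$ by (\ref{krein}). Also $\|Y^{1/2}a\|\le1$, because $Y^{-1/2}(1-G)Y^{-1/2}$ has imaginary part $-1$. Hence $\eta\|R(z)w\|^2\le C(L+\|K\|)\|w\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1 is the Fourier transform of (\ref{tv}).

For part 2 let $J=(E_0-\delta_1/2,E_0+\delta_1/2)$ and write $\Lambda=\Lambda_\kappa$. If $\gamma=0$ then $\Lambda$ has a real eigenvalue. By (\ref{tv}), $\mu_\kappa$ has an atom in $J$, and both sides are infinite.

Let $\gamma>0$. The semigroup property gives
\[
\frac1\gamma\le\int_0^\infty\|e^{-i\Lambda t}\|\,dt\le2\int_0^\infty\|e^{-i\Lambda t}\|_{HS}^2\,dt=2\pi\int_\bR\|\varrho_\Lambda\|_{HS}^2<\infty .
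\]
The part of the last integral outside $J$ is at most $C\gamma^{-1}\tr\ell_\Lambda(\bR\setminus J)=o(1/\gamma)$. By Lemma \ref{lem:dens} a dense set of vectors, and hence every vector $w$, has a spectral density $\varrho_w$ on $J$. By polarization it remains to prove, for each fixed unit vector $\psi\in\cP$,
\begin{equation}\label{L2}
\|\varrho_\psi-\langle\psi,\varrho_\Lambda\psi\rangle\|_{L^2(J)}=o(\gamma^{-1/2}).
\end{equation}

Split $\psi=\psi'+\psi''$ with $\psi'=\chi_{1/\gamma}\psi$, so that $\psi''\to0$. The difference $\varrho_{\psi'}-\langle\psi,\varrho_\Lambda\psi\rangle$ tends to zero in $L^1(J)$ by (\ref{tv}), and it is $O(1/\gamma)$ in $L^\infty(J)$ by Lemma \ref{lem:dens}. So it is $o(\gamma^{-1/2})$ in $L^2(J)$.

For $2^k>1/\gamma$ the density of $\Pi_k\psi''$ is at most $C2^k\|\Pi_k\psi\|^2$, and its integral is at most $\|\Pi_k\psi\|^2$. The map $w\mapsto\sqrt{\varrho_w}$ obeys the triangle inequality almost everywhere. Therefore
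\[
\big\|\sqrt{\varrho_{\psi''}}\big\|_{L^4(J)}\le C\sum_k2^{k/4}\|\Pi_k\psi\|\le C,
\]
by (\ref{eigreg}) and $\nu>5/4$. Finally $|\varrho_\psi-\varrho_{\psi'}|\le2\sqrt{\varrho_{\psi'}\varrho_{\psi''}}+\varrho_{\psi''}$, which is $O(\gamma^{-1/4})$ in $L^2(J)$. This proves (\ref{L2}).

For part 3, $\Lambda=\lambda_\kappa-i\gamma$. If $\gamma=0$ then $\mu_\kappa(\{\lambda_\kappa\})>1/2$, so $\Delta E=0$. Let $\gamma>0$. By (\ref{tv}), uniformly in $\eta>0$,
\[
\sup_\lambda\,2\eta\im\langle\psi,R(\lambda+i\eta)\psi\rangle=\sup_\lambda\int\frac{2\eta^2\,d\ell_\Lambda(E)}{(E-\lambda)^2+\eta^2}+o(1)=\frac{2\eta}{\eta+\gamma}+o(1).
\]
Hence $\Delta E=(1+o(1))\gamma$, and (\ref{tv}) remains true with $\Delta E$ in place of $\gamma$.
\end{proof}

\section{The energy width and Fermi's Golden Rule}\label{sec:width}

In the next three statements $\nu>3/2$, the multiplicity is arbitrary, and $\sigma$ satisfies $1/2<\sigma<3/2$ and $\sigma\le\nu-1$. In particular $\sigma\le\nu'-1/2$.

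\begin{lemma}\label{lem:holder}
Let $z,z'\in\cD_{\delta_0}$ and $\epsilon:=\kappa+|z-z'|\le1$. Then
\[
|\langle w',(\tR(z)-\tR_0(z'))w\rangle|\le C\epsilon^{\sigma-1/2}\|w\|_\sigma\|w'\|_\sigma .
\]
\end{lemma}

\begin{proof}
Normalize $\|w\|_\sigma=\|w'\|_\sigma=1$. Put $q=(z-i)^{-1}$ and $q'=(z'-i)^{-1}$, so that $\tR(z)=-q-q^2(\tQ-q)^{-1}$. It suffices to bound $\langle u',w\rangle-\langle w',u\rangle$, where
\[
u=(\tQ-q)^{-1}w,\qquad u'=\big((\tQ_0-q')^*\big)^{-1}w' .
\]
By (\ref{ra}), $u$ and $u'$ are bounded in $\cH_{-1/2}$. By (\ref{rd}) with $\tau=-1/2$, the vectors $u_1=\chi(A\le1)u$ and $u_1'=\chi(A\ge-1)u'$ are bounded in $\cH_{\sigma-1}$. Put $u_2=u-u_1$, $u_2'=u'-u_1'$ and $L=1/\epsilon$.

Inserting $\zeta_L$ in the two scalar products costs $O(L^{1/2-\sigma})$, and
\[
\langle u',\zeta_Lw\rangle-\langle w',\zeta_Lu\rangle=\langle u',Zu\rangle,\qquad Z=[\zeta_L,\tQ]+X\zeta_L,\qquad X=\tQ-\tQ_0-q+q' .
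\]
Here $\|X\|_{\cC^{\nu'}}\le C\epsilon$. Write
\[
\langle u',Zu\rangle=\langle u',Zu_1\rangle+\langle Z^*u_1',u_2\rangle+\langle u_2',Zu_2\rangle .
\]
By Lemma \ref{lem:comm}, $Zu_1$ and $Z^*u_1'$ have $\cB$ norm $O(L^{1/2-\sigma}+\epsilon L^{3/2-\sigma})$. This bounds the first two terms. In the third, the vectors lie on opposite sides of the spectrum of $A$. By (\ref{off}) its $(k,l)$ block is at most $C2^{(k+l)/2-\nu'\max(k,l)}$, with an extra factor $\epsilon$ if $2^{\max(k,l)}\le L$. The sum is $O(L^{1-\nu'}+\epsilon)$. All these bounds are $O(\epsilon^{\sigma-1/2})$.
\end{proof}

By this lemma and (\ref{ra}), the limits $\tR_0(E_0\pm i0):\cB\to\cB^*$ exist in the weak$^*$ sense. By (\ref{eigreg}) and $({\bf A}_\nu)$, the maps $w_\kappa:=P^\perp V_\kappa P:\cP\to\cH_{\nu-1}$ are uniformly bounded. Put $F_0:=w_0^*\tR_0(E_0+i0)w_0$.

\begin{lemma}\label{lem:F}
If $\im z>0$ and $\epsilon=\kappa+|z-E_0|$ is small, then
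\[
F(\kappa,z)=F_0+O(\epsilon^{\sigma-1/2}+d(\kappa)).
\]
In particular $F(0,E_0+i0)$ exists and equals $F_0$.
\end{lemma}

\begin{proof}
Let $a\in\cP$, $v=(H^\perp-z)^{-1}w_\kappa a$ and $b=\Phi^*v$. Then $Fa=w_\kappa^*v$ and
\[
v=\tR(z)(w_\kappa a+\kappa Fa+\Phi b).
\]
By Lemma \ref{lem:holder} and (\ref{RPhi}), $P\tR(z)\Phi=1+O(\epsilon^{\sigma-1/2})$ and $w_\kappa^*\tR(z)\Phi=O(\epsilon^{\sigma-1/2})$. Since $Pv=0$, the first relation gives $\|b\|\le C(\|a\|+\kappa\|Fa\|)$. Applying $w_\kappa^*$ to $v$ now shows that $F$ is bounded and that $F=w_\kappa^*\tR(z)w_\kappa+O(\epsilon^{\sigma-1/2})$. Use Lemma \ref{lem:holder} once more, and then (\ref{ra}) to replace $w_\kappa$ by $w_0$.
\end{proof}

We combine this with the Feshbach formula
\begin{equation}\label{fesh}
PR(z)P=\big(E_0+\kappa PV_\kappa P-\kappa^2F(\kappa,z)-z\big)^{-1}.
\end{equation}

\begin{propo}\label{prop:fgr}
Suppose $d(\kappa)\to0$ and $\im F_0$ is positive definite on $\cP$. Then parts 1 and 2 of Theorem \ref{thm:main} hold with $\Lambda_\kappa=E_0+\kappa PV_\kappa P-\kappa^2F_0$.
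\end{propo}

\begin{proof}
We have $\|(\Lambda_\kappa-z)^{-1}\|\le C\kappa^{-2}$ for $\im z\ge0$. By (\ref{fesh}) and Lemma \ref{lem:F}, for $z\in\cD_{\sqrt\kappa}$,
\[
\|PR(z)P-(\Lambda_\kappa-z)^{-1}\|\le o(\kappa^2)\|(\Lambda_\kappa-z)^{-1}\|^2\le o(1)\tr\im(\Lambda_\kappa-z)^{-1}.
\]
So $\mu_\kappa-\ell_{\Lambda_\kappa}\to0$ in total variation on $\{|E-E_0|<\sqrt\kappa\}$. This set carries $\mu_\kappa$ up to $o(1)$, and the total masses agree. Hence (\ref{tv}) holds.
\end{proof}

From now on $E_0$ is simple and $\nu>1$. The following uncertainty principle is quadratic in the defect of a trial state, whereas the elementary bound $\Delta E\le\|(H-e)\psi\|$ is linear.

\begin{lemma}\label{lem:quasi}
Let $u\in D(H)$, $e\in\bR$ and $r=(H-e)u$. If $\kappa$, $|e-E_0|$, $\|u-\psi\|$ and $\|r\|$ are small enough, then
\[
\Delta E\le C\big(\|r\|_\cB+\|r\|\,\|u\|_\cB\big)^2 .
\]
\end{lemma}

\begin{proof}
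Let $e'=\langle u,Hu\rangle/\|u\|^2$ and $r'=(H-e')u$. Then $r'\perp u$ and $\|r'\|_\cB\le\|r\|_\cB+C\|r\|\|u\|_\cB$. Put $a=\Phi^*u$, which is close to $\psi$. As $\eta\searrow0$,
\[
\tR(e'\pm i\eta)r'=u-\tR(e'\pm i\eta)\Phi a+o(1)\quad\text{in }\cH .
\]
Using this with both signs, for $z=e'+i\eta$,
\[
\langle r',\tR(z)r'\rangle=-\langle\tR(\bar z)r',\Phi a\rangle+o(1)=-\langle a,(1-G(z))a\rangle+o(1).
\]
The left side is at most $C\|r'\|_\cB^2$ in modulus, by (\ref{ra}). On the right, $G$ is a scalar and $|1-G(z)|\ge c\,\Delta E$ by Lemma \ref{lem:dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Let $L=1/\kappa$.

1. Take $u=\psi^L$ and $e=E_0$. By (\ref{eigreg}),
\[
\|u\|_\cB+\|V_\kappa u\|_\cB\le C\|\zeta_L\psi\|_\cB\le C\sum_{2^k\le4L}2^{k(3/2-\nu)}\le C\omega_\nu/\kappa .
\]
By (\ref{trunc}), $\|(H_0-E_0)u\|_\cB\le C\kappa^{\nu-1/2}$. So $\|r\|_\cB\le C\omega_\nu$. Also $\|r\|\le C\kappa$ by Lemma \ref{lem:comm}. Now apply Lemma \ref{lem:quasi}.

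2. The existence of $\Gamma$ is part of Lemma \ref{lem:F}. Suppose $\Gamma=0$. As in \cite{cjn} we use the first order correction to the eigenvector, but here it need not lie in $\cH$ and must be truncated.

Let $w=w_0\psi\in\cH_{\nu-1}$ and $v_\eta^\pm=\tR_0(E_0\pm i\eta)w$. Then $\eta\|v_\eta^\pm\|^2\to\Gamma=0$. For $w'\in\cB$, (\ref{ra}) gives
\[
|\langle w',v_\eta^+-v_\eta^-\rangle|=2\eta\,|\langle\tR_0(E_0+i\eta)w',v_\eta^+\rangle|\to0 .
\]
So $v_\eta^+$ and $v_\eta^-$ have the same weak$^*$ limit $v$. The two versions of (\ref{rd}), with $\kappa=0$, $\tau=-1/2$ and $\sigma=\nu-1$, show that $v\in\cH_{\nu-2}$.

By (\ref{RPhi}), $\Phi^*v_\eta^+\to Pw=0$. Passing to the limit in $v_\eta^+=Q\big(w-\Phi\Phi^*v_\eta^++(E_0+i\eta-i)v_\eta^+\big)$ gives $v=Qp$ with $p=w+(E_0-i)v\in\cH_{\nu-2}$. Hence (\ref{trunc}) applies with $\sigma=\nu-1$, and
\[
\|(H_0-E_0)v^L-w\|_\cB\le C\kappa^{\nu-3/2},\qquad\|v^L\|_\cB+\|V_\kappa v^L\|_\cB\le C\sum_{2^k\le4L}2^{k(5/2-\nu)}\le C\omega_\nu/\kappa^2 .
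\]
Take $u=\psi-\kappa v^L$ and $e=E_0+\kappa e_1$ with $e_1=\langle\psi,V_\kappa\psi\rangle$. Then $u\to\psi$ in $\cB$, and
\[
r=\kappa(w_\kappa-w_0)\psi+\kappa\big(w-(H_0-E_0)v^L\big)-\kappa^2(V_\kappa-e_1)v^L .
\]
So $\|r\|_\cB\le C(\kappa d+\omega_\nu)$, and Lemma \ref{lem:quasi} applies.

3. By (\ref{fesh}), as in \cite[Section 2]{abcf}, the inequality in the definition of $\Delta E$ is equivalent to
\begin{equation}\label{equiv}
|E_0+\kappa e_1-\lambda-\kappa^2F(\kappa,\lambda+i\eta)|\le\eta .
\end{equation}
Put $\epsilon=\kappa^{\nu-3/2}+d(\kappa)$. Lemma \ref{lem:F} with $\sigma=\nu-1$ gives $F=F_0+O(\epsilon)$ when $|z-E_0|=O(\kappa)$. Thus (\ref{equiv}) holds for $\lambda=E_0+\kappa e_1-\kappa^2\re F_0$ and $\eta=\kappa^2(\Gamma+C\epsilon)$. This is the upper bound.

Conversely let (\ref{equiv}) hold with $\eta\le\kappa$. If $|\lambda-E_0|\ge M\kappa$, then $\|(H-E_0)\psi\|\le C\kappa$ and Chebyshev's inequality give $2\eta\im\langle\psi,R(\lambda+i\eta)\psi\rangle\le C/M^2$. So $|\lambda-E_0|=O(\kappa)$. The imaginary part in (\ref{equiv}) then yields $\eta\ge\kappa^2(\Gamma-C\epsilon)$.
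\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Under $({\bf A})$, the vector $(V_\kappa-V_0)\psi$ is $O(\kappa)$ in $\cH$, and it is bounded in $\cH_2$ by (\ref{eigreg}). Hence
\[
d(\kappa)\le C\sum_k2^{k/2}\min(\kappa,2^{-2k})\le C\kappa^{3/4}.
\]
Now use Theorem \ref{thm:main}, part 3 of Theorem \ref{thm:width} with $\nu=9/4$, part 2 of that theorem with $\nu=3$, and (\ref{lavine}).
\end{proof}

\section{Optimality in Friedrichs models}\label{sec:opt}

On $\cH=\bC\oplus L^2(\bR\times[-1,1],\frac12dx\,ds)$ let
\[
A=0\oplus i\partial_x,\qquad H_0=\begin{pmatrix}0&\langle f|\\|f\rangle&x\end{pmatrix},\qquad f(x)=c\,\zeta(x)\times\begin{cases}x^{\nu-1/2}\log|x|&\text{if }\nu\in\{3/2,\,5/2\},\\|x|^{\min(\nu-1/2,\,2)}&\text{otherwise,}\end{cases}
\]
with a small constant $c>0$. The Fourier transform of $f$ is $O(|\xi|^{-\nu-1/2})$. So the off-diagonal part of $H_0$ lies in $\cC^\nu$, and a Neumann series gives $Q\in\cC^\nu$. The commutator $i[H_0,A]$ is the identity plus an operator of finite rank. Since $f^2$ is even, $E_0=0$ is a simple eigenvalue, with eigenstate $\psi=n(1,-q)$, where $q=f/x$ and $n>0$ normalizes.

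We take $V_\kappa=0\oplus v(s)$ with $v$ bounded and real. This operator commutes with $A$, so $({\bf A}_\nu)$ holds. With $R_1=(x+\kappa v-z)^{-1}$ one has
\begin{equation}\label{model}
n^{-2}\langle\psi,R(z)\psi\rangle=\langle q,R_1q\rangle+\frac{(1+\langle q,R_1f\rangle)^2}{D(z)},\qquad D(z)=-z-\frac12\int_{-1}^1\Sigma(z-\kappa v(s))\,ds ,
\end{equation}
where $\Sigma(z)=\int f(x)^2(x-z)^{-1}dx$. The functions $qf$ and $(f^2)'$ are H\"older continuous with compact support. By the Plemelj--Privalov theorem $\langle q,R_1f\rangle$ is uniformly bounded, and $|\Sigma'|\le1/2$ on the upper half plane if $c$ is small. On the real axis $\re\Sigma$ is odd and $\im\Sigma=\pi f^2$.

\medskip\noindent{\bf The order $\omega_\nu^2$.}
Take $v(s)=s$. The vector $V_0\psi=(0,-nsq)$ is odd in $s$, and $H_0$ acts on such vectors as multiplication by $x$. So for $\nu>3/2$ we get $\Gamma=\frac\pi3n^2q(0)^2=0$, while for $\nu\le3/2$ the function $\im F(0,i\eta)$ is unbounded. By symmetry $D(i0)=-iy$, where
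\[
y=\frac\pi2\int_{-1}^1f(\kappa s)^2ds
\]
is comparable to $\omega_\nu(\kappa)^2$. From $|D(z)+z+iy|\le|z|/2$ we obtain $|D(z)|\ge y/2$. The first term in (\ref{model}) has the density $\frac12\int q(E-\kappa s)^2ds\le C/\kappa\le C/y$.

Thus the spectral density of $\psi$ is at most $C/y$ on all of $\bR$, and $\cT(H,\psi)\le C/y$. Combined with (\ref{lavine}) and the upper bounds of Theorem \ref{thm:width}, this shows that $\Delta E$ and $1/\cT$ are comparable to $\omega_\nu^2$. For $\nu=3$ the function $f$ is smooth and $({\bf A})$ holds, so the exponent $4$ in Corollary \ref{coro} is optimal.

\medskip\noindent{\bf The threshold $5/4$.}
Take $v=1$ and $\nu\le5/4$, and fix a small $\kappa>0$. Since $D(\kappa+i0)=-\kappa\ne0$, formula (\ref{model}) shows that near $E=\kappa$ the spectral density of $\psi$ is
\[
n^2c^2|E-\kappa|^{2\nu-3}+O(1).
\]
This is not square integrable, so $\cT_J=\infty$.

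An eigenvector of $H$ with eigenvalue $E$ near $0$ must be a multiple of $(1,-f/(x+\kappa-E))$. Square integrability forces $E=\kappa$, and then the first row of the eigenvalue equation fails. So there is no such eigenvalue. Now $\Delta E=0$ would, by (\ref{tv}) with $\Lambda_\kappa=\lambda_\kappa-i\Delta E$, produce an atom of $\mu_\kappa$ near $0$. Hence $\Delta E>0$.

\medskip\noindent{\bf The exponent $7/2$.}
On $\bC\oplus L^2(\bR)$ take $H_0=0\oplus x$, $A=0\oplus i\partial_x$, $\psi=(1,0)$, $V_0=0$ and
\[
V_\kappa=\begin{pmatrix}0&\langle f_\kappa|\\|f_\kappa\rangle&0\end{pmatrix},\qquad f_\kappa(x)=\frac{\kappa^{3/4}}{1+|\log\kappa|}\,\zeta(x/\sqrt\kappa).
\]
Then $\|f_\kappa\|=o(\kappa)$, and $\|f_\kappa'\|$ and $\|f_\kappa''\|$ are bounded. So $({\bf A})$ holds and $\Gamma=0$. Here $\langle\psi,R(z)\psi\rangle=1/D(z)$ with
\[
D(z)=-z-\kappa^2\int\frac{f_\kappa(x)^2}{x-z}\,dx .
\]
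We have $D'+1=O(\kappa^3)$ and $D(i0)=-i\pi\kappa^2f_\kappa(0)^2$. The argument used for the first model gives $\cT(H,\psi)\le C\kappa^{-7/2}|\log\kappa|^2$.

\section{Time periodic perturbations}\label{sec:per}

Consider $H(t)=-\frac12\Delta+W+\kappa V_\kappa(t)$ with period $T$, under the assumptions of \cite[Theorem 4.1]{abcf}. The potentials are smooth and decaying, and $\psi$ belongs to a simple nonresonant eigenvalue. This setting includes the AC Stark effect.

In Section 4 of \cite{abcf}, hypothesis $({\bf A})$ is verified for the Floquet Hamiltonian $-i\partial_t+H(t)$. It is also shown there that the sojourn time of $\psi$, averaged over the initial time $t_0$, is at least the sojourn time of the constant function $T^{-1/2}\psi$ for this operator. Let $\Gamma$ be the Golden Rule constant of the Floquet Hamiltonian. Corollary \ref{coro} then gives, for small $\kappa$,
\[
\frac1T\int_0^T\!\int_{-\infty}^\infty|\langle\psi,U(t,t_0)\psi\rangle|^2\,dt\,dt_0\ \ge\ \begin{cases}(\kappa^2\Gamma+C\kappa^{11/4})^{-1}&\text{if }\Gamma>0,\\ c\,\kappa^{-7/2}&\text{if }\Gamma=0,\end{cases}
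\]
where $U$ is the propagator of $H(\cdot)$. The second case occurs when the field has no harmonic of high enough frequency to ionize $\psi$ at first order.

\end{document}
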